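\documentclass[reqno,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arcoth}{arcoth}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\title[A short proof of the Borisenko--Drach estimates]{A short proof of the Borisenko--Drach estimates for hypersurfaces with normal curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a domain whose boundary has normal curvature bounded below, Borisenko and Drach estimated the angle between radial and normal directions, and the width of a spherical layer containing the boundary. Both estimates are derived here from one comparison lemma, applied at the two ends of a radial segment. The lemma is proved directly from the second variation formula. The argument covers all signs of curvature and non-smooth boundaries at once, and uses only a lower bound for the sectional curvature.
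\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of W.~Blaschke~\cite{Bla}, a Euclidean convex body with normal curvatures $k_n\geqslant k_0>0$ is contained in a ball of radius $1/k_0$. The same one-sided bound limits how far the boundary can be from a sphere. One can measure this by the angle between the normal and the ray from a fixed interior point, or by the width of a spherical layer that contains the boundary.

Estimates for these two quantities in the Lobachevsky space and in Hadamard manifolds go back to~\cite{BM1,BGR,BM2}. A.~Borisenko and K.~Drach~\cite{BD1} found the sharp ones when the comparison hypersurface is a sphere, in space forms and in manifolds with curvature of constant sign. Their angle estimate comes from a Liouville-type formula along gradient trajectories on the hypersurface, together with a comparison of geodesic spheres. That proof was shortened in~\cite{BD2} and treated in detail in~\cite{Dr2}. Their width estimate needs in addition Blaschke's theorem in space forms, spindle-shaped comparison surfaces (see also~\cite{Dr1}), a smoothing argument, and a transfer of the domain to a space form by exponential maps.

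We replace these steps by one lemma about the distance $\rho$ to the boundary. Let $R$ be the radius of the comparison sphere. The lemma says that, along a geodesic, $R-\rho$ is at least the distance from a fixed point along a matching geodesic of the model plane. Applied at the boundary end of a radial segment, it reduces the angle estimate to the law of sines. Applied at the center of an inscribed ball, it reduces the width estimate to the Pythagorean theorem.

The convexity behind the lemma is known. S.~Alexander and R.~Bishop~\cite{AB} proved it for Alexandrov spaces; its prototype is the concavity of $\rho$ in the work of Cheeger and Gromoll~\cite{CG}, and a related comparison theorem is given in~\cite{KT}. The closest earlier argument is due to J.~Ge and R.~Li~\cite{GL}. For lower curvature bounds $0$ and $1$, they apply the Alexander--Bishop theorem at the center of the inscribed ball and obtain the first inequalities in the corresponding lines of~\eqref{pyth} below. Section~\ref{sec:width} follows their idea. The present note adds the observation that the same convexity gives the angle estimate, which we have not found in the literature, and a short direct proof of everything that is needed. That proof combines a classical index form computation (compare~\cite{Li}) with Calabi's method of support functions~\cite{Cal}. Its only ingredients are the first and second variation formulas, the existence of shortest paths, and the trigonometry of the model planes.

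\section{Preliminaries and statements of the main results}

Let $M^{n+1}$, $n\geqslant1$, be a complete connected Riemannian manifold with sectional curvatures $K_\sigma\geqslant c$. Geodesics are parametrized by arc length unless stated otherwise. We fix a number $k_0$ and consider three cases, in which $k_1>0$:
\begin{enumerate}
\item $c=0$, $k_0>0$, and $R=1/k_0$;
\item $c=-k_1^2$, $k_0>k_1$, and $R=\frac1{k_1}\arcoth\frac{k_0}{k_1}$;
\item $c=k_1^2$, $k_0\geqslant0$, and $R=\frac1{k_1}\arccot\frac{k_0}{k_1}\leqslant\frac{\pi}{2k_1}$.
\end{enumerate}
Thus $R$ is the radius of a circle of curvature $k_0$ in the model plane $M^2(c)$. Let $\sn t$ denote $t$, $\frac1{k_1}\sinh k_1t$ and $\frac1{k_1}\sin k_1t$, respectively.

A \emph{domain} is a closed set $\Omega\ne M^{n+1}$ that is the closure of its non-empty connected interior. We call it \emph{$k_0$-convex} if through each $Q\in\partial\Omega$ there passes a $C^2$-smooth \emph{supporting hypersurface} $S$ with two properties. Near $Q$ the domain lies on one side of $S$, and the normal curvatures of $S$ at $Q$, with respect to the normal pointing to that side, are at least $k_0$. We take $S$ small enough to miss the interior of $\Omega$. The definition includes $C^2$-smooth boundaries with $k_n\geqslant k_0$, for which $S=\partial\Omega$. It also includes the non-smooth $k_0$-convex hypersurfaces in space forms considered in~\cite{BD1}, for which $S$ is a piece of a sphere of radius $R$.

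Fix an interior point $O$. A \emph{radial segment} is a geodesic starting at $O$ whose points, except possibly the last one, are interior to $\Omega$. If it ends at $P\in\partial\Omega$, we denote by $\varphi$ the angle between its direction at $P$ and the outer normal of a supporting hypersurface at $P$.

\begin{theorem}\label{th1}
Let $\Omega\subset M^{n+1}$ be a $k_0$-convex domain, $O$ an interior point, and $h=\dist(O,\partial\Omega)$. Then $h\leqslant R$, every other point of $\Omega$ is the end of a radial segment, and all radial segments have length at most $2R-h$. For every radial segment ending on $\partial\Omega$,
\begin{equation}\label{angle}
\cos\varphi\geqslant\sqrt{1-\frac{\sn^2(R-h)}{\sn^2R}}\geqslant\frac{\sn h}{\sn R}.
\end{equation}
In particular, $\cos\varphi\geqslant\sqrt{2hk_0-h^2k_0^2}\geqslant hk_0$ when $c=0$.
\end{theorem}

\begin{theorem}\label{th2}
A $k_0$-convex domain $\Omega\subset M^{n+1}$ is compact. Its boundary lies in a spherical layer, centered at the center of any largest inscribed ball, whose width $d$ satisfies
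\begin{enumerate}
\item $d\leqslant\dfrac{\sqrt2-1}{k_0}$ if $c=0$;
\item $d\leqslant\dfrac2{k_1}\arcosh\sqrt{\cosh k_1R}-R$ if $c=-k_1^2$;
\item $d\leqslant\dfrac2{k_1}\arccos\sqrt{\cos k_1R}-R$ if $c=k_1^2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th1} contains Theorems~1 and~2 of~\cite{BD1}, and Theorem~\ref{th2} contains Theorems~3 and~4 (we use the numbering of the arXiv version). Simple connectivity, the upper curvature bound, and the assumption that $\Omega$ lies in a prescribed ball are not needed. Balls and spindles in space forms show that the estimates are sharp; see~\cite{BD1}.

\begin{remark}
Radial segments are the geodesics $OP$ of~\cite{BD1}. In a simply connected space form or a Hadamard manifold, a radial segment is the unique shortest geodesic between its ends; on the sphere this is because $2R-h<\pi/k_1$. In general, \cite{BD1} works in polar coordinates that are regular on $\Omega$. That is, $\exp_O$ maps an open star-shaped set $U$ diffeomorphically onto a neighborhood of $\Omega$. Then $U\cap\exp_O^{-1}\Omega$ is compact, so a ray from the origin cannot leave $U$ while its image stays in $\Omega$. Hence the radial segments are the coordinate rays.
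\end{remark}

\begin{remark}
In positive curvature one cannot use arbitrary shortest geodesics of $M^{n+1}$ instead. Take a Berger sphere with $0<K_\sigma\leqslant4$ and very small injectivity radius $i$. By Klingenberg's lemma it has a closed geodesic $\gamma$ of length $2i$. The ball of radius $0.9i$ about $\gamma(0)$ has $k_n>0$, but the shortest geodesic from $O=\gamma(-0.8i)$ to $P=\gamma(0.9i)$ leaves this ball and reaches $P$ along the inner normal.
\end{remark}

\section{Proof of the angle comparison theorem}

\subsection{Auxiliary results}

After rescaling the metric we may assume from now on that $c\in\{0,-1,1\}$. Put
\[
\cs=\sn',\qquad \ct=\frac{\cs}{\sn},\qquad \md t=\int_0^t\sn s\,ds .
\]
Then $\cs+c\md=1$ and $\ct R=k_0$. On $(0,\infty)$, or on $(0,\pi)$ if $c=1$, the function $\md$ increases and $\ct$ decreases. For $x\in\Omega$ let $\rho(x)=\dist(x,\partial\Omega)$. A supporting hypersurface $S$ misses the interior of $\Omega$, so
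\begin{equation}\label{support}
\rho(x)\leqslant\dist(x,S).
\end{equation}

We recall the variation formulas (see~\cite[Chapter~1]{CE}). Let $\eta\colon[0,\ell]\to M^{n+1}$ be a geodesic leaving a $C^2$-smooth hypersurface $S$ orthogonally. Let $V$ be a smooth field along $\eta$ with $V(0)$ tangent to $S$, and let $J$ be its component orthogonal to $\eta$. Then $V$ is the field of a variation by curves going from $S$ to $\exp_{\eta(\ell)}(tV(\ell))$, whose length $L(t)$ is $C^2$-smooth.\footnote{Take a $C^2$ curve $\beta$ in $S$ with $\beta(0)=\eta(0)$ and $\beta'(0)=V(0)$. Extend $\exp_{\eta(0)}^{-1}\beta(t)-tV(0)$ to a parallel field $\xi_t$ along $\eta$, and use the curves $s\mapsto\exp_{\eta(s)}\bigl(tV(s)+(1-s/\ell)\xi_t(s)\bigr)$.} Moreover,
\begin{equation}\label{var}
\begin{split}
L'(0)&=\langle V(\ell),\eta'(\ell)\rangle,\\
L''(0)&=I(J):=\int_0^\ell\bigl(|J'|^2-K_{J\wedge\eta'}|J|^2\bigr)\,ds-\mathrm{II}\bigl(J(0),J(0)\bigr),
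\end{split}
\end{equation}
where $\mathrm{II}$ is the second fundamental form of $S$ with respect to $\eta'(0)$.

In the next lemma we use a radius $a$ slightly larger than $R$, to avoid dividing by zero where $\rho=R$.

\begin{lemma}\label{lem1}
We have $\rho\leqslant R$ on $\Omega$. Let $a>R$, with $a<\pi$ if $c=1$, and let $\gamma$ be a geodesic such that $\gamma(t_0)$ is interior to $\Omega$. Then near $t_0$ there is a $C^2$ function $L\geqslant\rho\circ\gamma$ such that, at $t_0$,
\begin{equation}\label{barrier}
L=\rho\circ\gamma,\qquad L''\leqslant-(1-L'^2)\ct(a-L).
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be an interior point with $\ell=\rho(x)\leqslant a$. Let $\eta\colon[0,\ell]\to\Omega$ be a shortest geodesic from $\partial\Omega$ to $x$, and let $S$ be a supporting hypersurface at $\eta(0)$. By~\eqref{support}, $\eta$ is also a shortest path from $S$ to $x$, so $\eta'(0)$ is the inner normal of $S$. For a non-zero parallel field $E\perp\eta'$ put $J(s)=\sn(a-s)E$. Since $(\sn\cs)'=\cs^2-c\sn^2$ and $k_0>\ct a$,
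\begin{equation}\label{index}
\frac{I(J)}{|E|^2}\leqslant\int_0^\ell(\cs^2-c\sn^2)(a-s)\,ds-k_0\sn^2a<-\sn(a-\ell)\cs(a-\ell).
\end{equation}

If $\ell=a$, then $J(\ell)=0$ and $I(J)<0$, which contradicts the minimality of $\eta$. So the continuous function $\rho$ omits all the values $a$ allowed in the lemma. As $\Omega$ is connected, $\rho\leqslant R$.

Now take $t_0=0$ and $x=\gamma(0)$. Write $\gamma'(0)=b\,\eta'(\ell)+J(\ell)$ with $J$ as above, allowing $E=0$. The field $V=J+(bs/\ell)\eta'$ gives curves from $S$ to $\gamma(t)$, and their length satisfies $L(t)\geqslant\rho(\gamma(t))$ by~\eqref{support}. By~\eqref{var} and~\eqref{index}, $L(0)=\ell$, $L'(0)=b$, and
\[
L''(0)\leqslant-|J(\ell)|^2\ct(a-\ell)=-(1-b^2)\ct(a-\ell).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem2}
Let $\gamma\colon[0,T]\to\Omega$ be a geodesic with $\gamma(t)$ interior to $\Omega$ for $0<t<T$, where $T<\pi$ if $c=1$. Put $\rho_0=\rho(\gamma(0))$, and suppose that for some $\alpha\in[0,\pi]$
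\[
\rho(\gamma(t))\leqslant\rho_0+t\cos\alpha+o(t)\qquad\text{as }t\to0^+.
\]
If a triangle in $M^2(c)$, possibly degenerate, has sides $R-\rho_0$ and $T$ enclosing the angle $\alpha$, then its third side is at most $R-\rho(\gamma(T))$.
\end{lemma}

\begin{proof}
Take $a$ as in Lemma~\ref{lem1} and put
\[
f(t)=\md\bigl(a-\rho(\gamma(t))\bigr),\qquad
y(t)=\md(a-\rho_0)\cs t+\md t-\sn(a-\rho_0)\cos\alpha\,\sn t .
\]
By the law of cosines, $y(T)$ is $\md$ of the third side of the triangle with sides $a-\rho_0$, $T$ and angle $\alpha$. So it suffices to prove $f(T)\geqslant y(T)$ and let $a\to R$. Note that $y''+cy=1$, $f(0)=y(0)$, and $f(t)\geqslant y(t)+o(t)$ as $t\to0^+$.

Suppose that $f(T)<y(T)$. Then for some $\delta>0$ the function $u=f-y+\delta\sn$ vanishes at both $0$ and $T$, and it is positive for small $t>0$. Choose $\mu\in(0,\pi/T)$ with $\mu^2>c$. The function $w(t)=\cos\bigl(\mu(t-T/2)\bigr)$ is positive on $[0,T]$, so $u/w$ attains a maximum $m>0$ at some $t_0\in(0,T)$. With $L$ from Lemma~\ref{lem1}, near $t_0$ we have
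\[
g:=\md(a-L)\ \leqslant\ f\ \leqslant\ z:=y-\delta\sn+mw,
\]
with equalities at $t_0$. At this point~\eqref{barrier} gives
\[
g''=\cs(a-L)L'^2-\sn(a-L)L''\geqslant\cs(a-L)=1-cg .
\]
Therefore, at $t_0$,
\[
1\leqslant g''+cg\leqslant z''+cz=1+m(c-\mu^2)w<1,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

Lemma~\ref{lem1} gives $h\leqslant R$.

A) \emph{The length.} Suppose that a radial segment has length $T>2R-h$. If $c=1$, then $2R-h<\pi$, so after shortening the segment we may assume $T<\pi$. Since $\rho$ is $1$-Lipschitz, Lemma~\ref{lem2} applies with $\rho_0=h$ and $\alpha=0$. It gives $T-(R-h)\leqslant R$, a contradiction.

B) \emph{The angle.} Let $\gamma$ be a radial segment traversed from $P\in\partial\Omega$ to $O$, and let $S$ be a supporting hypersurface at $P$. Since $\gamma$ lies on the inner side of $S$, we have $\varphi\leqslant\pi/2$. By~\eqref{support},
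\[
\rho(\gamma(t))\leqslant\dist(\gamma(t),S)=t\cos\varphi+o(t).
\]
Apply Lemma~\ref{lem2} with $\rho_0=0$ and $\alpha=\varphi$. In the model triangle, the side $D$ opposite to $\varphi$ satisfies $D\leqslant R-h$. If $\psi$ is the angle opposite to the side $R$, the law of sines gives
\[
\sn R\,\sin\varphi=\sn D\,\sin\psi\leqslant\sn(R-h).
\]
(For $\varphi=0$ this inequality is trivial.) This is the first inequality in~\eqref{angle}. The second follows from
\[
\sn^2R-\sn^2(R-h)=\sn h\,\sn(2R-h)\geqslant\sn^2h,
\]
where we use $h\leqslant2R-h$ and, if $c=1$, also $2R-h\leqslant\pi-h$.

C) \emph{Existence of radial segments.} Along a geodesic in the interior of $\Omega$, the function $\rho$ has no local minimum. Indeed, at a local minimum with value $\ell>0$ the function $L$ of Lemma~\ref{lem1} would also have a local minimum. For $R<a<R+\ell$, however, \eqref{barrier} would give $L''\leqslant-\ct(a-\ell)<-k_0\leqslant0$.

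Any interior point $x$ can be joined to $O$ by a rectifiable path in the closed set $\Omega_\varepsilon=\{\rho\geqslant\varepsilon\}\subset\Omega$ for some $\varepsilon>0$. Take a shortest such path. A shortest geodesic of $M^{n+1}$ between two points of $\Omega_\varepsilon$ at distance less than $\varepsilon$ lies in the interior of $\Omega$, and hence in $\Omega_\varepsilon$ by the previous paragraph. So our path is locally shortest in $M^{n+1}$, and it is a radial segment.

For $P\in\partial\Omega$, take radial segments to interior points tending to $P$. By A), a subsequence converges to a geodesic from $O$ to $P$ in $\Omega$. At its first boundary point this geodesic has $\cos\varphi>0$ by B). If it continued beyond that point, it would cross the supporting hypersurface and leave $\Omega$. Hence it is a radial segment, and the theorem is proved.\qed

\section{Proof of the estimates for the width of a spherical layer}\label{sec:width}

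We prove Theorem~\ref{th2}. By Theorem~\ref{th1} the domain is bounded, hence compact. Let $O$ be a maximum point of $\rho$, that is, the center of a largest inscribed ball, and let $r=\rho(O)>0$. Join $O$ to $P\in\partial\Omega$ by a radial segment of length $T$. Then $r\leqslant\dist(O,P)\leqslant T$, so it suffices to estimate $T-r$.

Since $\rho\leqslant r$ everywhere, Lemma~\ref{lem2} applies with $\rho_0=r$ and $\alpha=\pi/2$. Thus the right triangle with legs $p=R-r$ and $T$ has hypotenuse at most $R$. Put $s=(T+p)/2$ and $q=(T-p)/2$. The Pythagorean theorem in $M^2(c)$ gives
\begin{equation}\label{pyth}
\begin{aligned}
R^2&\geqslant p^2+T^2=2s^2+2q^2 &&\text{if }c=0,\\
\cosh R&\geqslant\cosh p\,\cosh T=\cosh^2s+\sinh^2q &&\text{if }c=-1,\\
\cos R&\leqslant\cos p\,\cos T=\cos^2s-\sin^2q &&\text{if }c=1.
\end{aligned}
\end{equation}
In the last case $p<R\leqslant\pi/2$ and $T<\pi$, so the inequality forces $T\leqslant\pi/2$, and therefore $s<\pi/2$. Dropping the terms with $q$, we obtain, respectively,
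\[
s\leqslant\frac R{\sqrt2},\qquad s\leqslant\arcosh\sqrt{\cosh R},\qquad s\leqslant\arccos\sqrt{\cos R}.
\]
Since $T-r=2s-R$, these are the three estimates of Theorem~\ref{th2} for $k_1=1$. Rescaling gives the general case.\qed

\end{document}
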